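\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TwoEC}{\emph{2EC}}
\newcommand{\TwoECLP}{\ensuremath{\text{\TwoEC}^{\text{LP}}}}
\newcommand{\alphaTwoEC}{\ensuremath{\alpha\text{\TwoEC}}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Case}[2]{\medskip\noindent\textsc{Case #1.} \emph{#2}\par\nobreak\smallskip}

\title{Toward a 4/3 Bound for the Minimum Cost 2-Edge Connected Spanning Subgraph Problem\\ Beyond Half-Integer Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

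\begin{abstract}
The problem \TwoEC{} asks for a cheapest 2-edge connected spanning multi-subgraph of a complete graph with non-negative edge costs. The integrality gap of its linear programming relaxation is conjectured to be $\frac65$, and even the bound $\frac43$ is open. Apart from half-integer solutions and a few special supports, nothing noticeably better than $\frac32$ has been known. We prove that in every 3-edge connected graph with two edge-disjoint spanning trees, the all-$\frac23$ vector is a convex combination of 2-edge connected spanning subgraphs. We then round fractional solutions to such graphs. This gives the bound $\frac43$ for every degree-tight solution whose proper cuts all have value at least 3, with no restriction on denominators. It also gives $1.436$ for all third-integer solutions and $1.481$ for all quarter-integer solutions, with no restriction on cuts or support. The general conjectures remain open.
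\end{abstract}

\noindent\textbf{Key words.} minimum cost 2-edge connected subgraph problem, integrality gap, convex combination, edge-disjoint spanning trees.

\section{Introduction}

In the \emph{2-edge connected subgraph problem} (\TwoEC) we are given the complete graph $K_n=(V,E)$ and costs $c\in\Real^E_{\ge0}$. We look for a 2-edge connected spanning multi-subgraph of least cost. Let $\delta(S)$ be the set of edges with exactly one end in $S$, and write $x(F)=\sum_{e\in F}x_e$. The problem is the integer program
\begin{equation}\label{ilp}
\begin{aligned}
\text{Minimize}\quad & cx\\
\text{Subject to}\quad & x(\delta(S))\ge 2 &&\text{for all }\emptyset\subset S\subset V,\\
& x_e\ge 0\text{ and integer} &&\text{for all } e\in E.
\end{aligned}
\end{equation}
Dropping integrality gives the relaxation \TwoECLP. The \emph{integrality gap} \alphaTwoEC{} is the supremum of $\mathrm{OPT}(\text{\TwoEC})/\mathrm{OPT}(\TwoECLP)$ over all instances.

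It is known that $\frac65\le\alphaTwoEC\le\frac32$ \cite{alexander}. The upper bound comes from adding a parity correction to a spanning tree \cite{frederickson,wolsey}. Work on the traveling salesman problem has lowered it, but only by amounts such as $10^{-36}$ \cite{kko} and $10^{-34}$ \cite{gkl}. Alexander, Boyd and Elliott-Magwood \cite{alexander} conjecture that $\frac65$ is the true value. The following older and weaker statement is also unresolved.

\begin{conjecture}[Carr and Ravi \cite{carr}]\label{conj}
$\alphaTwoEC\le\frac43$.
\end{conjecture}

Most progress concerns half-integer solutions of \TwoECLP. For these, Carr and Ravi \cite{carr} proved the bound $\frac43$, and Boyd et al.\ \cite{bcc} made it algorithmic. Boyd and Legault \cite{bl} proved the tight bound $\frac65$ for half-triangle solutions, and Haddadan and Newman \cite{hn} proved $\frac97$ for half-square solutions. Beyond half-integrality, there are good bounds for the solution that is $\frac23$ on every edge of a 3-edge connected cubic graph \cite{bl,legault}. To our knowledge, no bound noticeably below $\frac32$ was known even for general solutions with entries in $\{0,\frac13,\frac23,1\}$.

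We study two families. A feasible solution $x^*$ is a \emph{$\frac1k$-integer solution} if $kx^*$ is integral. A cut is \emph{proper} if both of its shores have at least two vertices. We call $x^*$ \emph{essentially 3-edge connected} if it is \emph{degree-tight}, meaning that $x^*(\delta(v))=2$ for all $v\in V$, and every proper cut has value at least 3. The cuts of a degree-tight half-integer solution have integer values. So the second family extends to arbitrary denominators the half-integer solutions that have no proper cut of value 2.

The main result of this paper is that, for every cost vector $c\ge 0$, there is a solution of \TwoEC{} of cost at most
\[
\begin{array}{rl}
\frac43\,cx^* & \text{if $x^*$ is essentially 3-edge connected,}\\[2pt]
1.436\,cx^* & \text{if $x^*$ is a $\frac13$-integer solution,}\\[2pt]
1.481\,cx^* & \text{if $x^*$ is a $\frac14$-integer solution.}
\end{array}
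\]
We do not prove Conjecture \ref{conj} in general, we do not improve the general upper bound on \alphaTwoEC, and we make no claim about running times.

As in \cite{bl,carr}, we work with convex combinations. A vector is a \emph{convex combination} if it is the expected incidence vector of a random 2-edge connected spanning multi-subgraph. If $\alpha x^*$ dominates a convex combination, then one of the multi-subgraphs used costs at most $\alpha cx^*$. Our argument has two steps. We first round $2x^*$, with little or no increase, to a random graph that is 3-edge connected and contains two edge-disjoint spanning trees. We then show that one third of the edges of any such graph can be removed on average. Carr and Ravi proved the second statement for 4-regular 4-edge connected graphs. The larger class is what makes the first step possible.

Several ingredients come from earlier work. Averaging two ways of eliminating a vertex is the idea of \cite{carr}, and the elimination is the inverse Henneberg step of rigidity theory (see \cite{berg}). Gluing across 3-edge cuts is taken from \cite{bl}. Doubling a tree edge whose fundamental cut is too small follows Karlin, Klein, Oveis Gharan and Zhang \cite{kkoz}. The count in the proof of Theorem \ref{essential} is in the style of Singh and Lau \cite{singh}.

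\section{Main Result}

Graphs may have parallel edges, which count as distinct edges. A loop has no effect on connectivity and can be added to a random subgraph with any probability we wish. A graph with one vertex counts as 3-edge connected. For a vertex set $W$, let $e(W)$ be the number of edges of the induced graph $G[W]$. The \emph{occurrence} of an edge in a convex combination is its expected number of copies. An \emph{ear} is a path whose ends, possibly equal, lie in a given subgraph and whose inner vertices are new. Adding an ear or subdividing an edge preserves 2-edge connectivity.

We use two theorems of Nash-Williams and Tutte (see \cite[Chapter 51]{schrijver}).
\begin{itemize}
\item[(T1)] A $2k$-edge connected graph contains $k$ edge-disjoint spanning trees.
\item[(T2)] If a graph has $n$ vertices and $2n-2$ edges, and $e(W)\le 2|W|-2$ for every non-empty $W$, then it is the union of two edge-disjoint spanning trees.
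\end{itemize}

\begin{definition}
A graph is \emph{ample} if it is 3-edge connected and contains two edge-disjoint spanning trees. We write $P(G)$ for the statement that the vector with all entries $\frac23$ is a convex combination of 2-edge connected spanning subgraphs of $G$, none of which uses an edge twice.
\end{definition}

Edges can always be added to the subgraphs, so for $P(G)$ it is enough to obtain occurrences of at most $\frac23$. Contracting a set of vertices keeps a graph ample.

\begin{lemma}\label{ample}
$P(G)$ holds for every ample graph $G$.
\end{lemma}

\begin{proof}
Let $G=(V,E)$ be a counter-example with $n=|V|$ least and, subject to this, with $|E|$ least. Then $G$ has no loops. Also $n\ge3$, since for $n=2$ we can take a uniformly random pair of edges. We begin with four observations.

\smallskip
(a) \emph{We have $e(W)\le 2|W|-2$ for $\emptyset\subset W\subset V$, and $|E|\in\{2n-2,2n-1\}$.}

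Suppose that $W$ is a minimal set violating the inequality, and choose $2|W|-1$ edges of $G[W]$. By minimality, each cut of $G[W]$ contains at least $(2|W|-1)-(2|W|-4)=3$ of them. By (T2), any $2|W|-2$ of them form two spanning trees. So $G[W]$ and $G/W$ are both ample and smaller than $G$. The union of independent random subgraphs given by $P(G[W])$ and $P(G/W)$ proves $P(G)$, a contradiction. The same count now shows that any $2n-1$ edges of $G$ form an ample spanning subgraph. Hence $|E|\le 2n-1$.

Call a non-empty set $W$ \emph{tight} if $e(W)=2|W|-2$. When $|E|=2n-2$, the inequality in (a) holds for $W=V$ too. In that case the union of two intersecting tight sets is tight, because $e(\cdot)$ is supermodular.

\smallskip
(b) \emph{$G$ has no proper 3-edge cut.}

Otherwise, contract each shore in turn, obtaining two smaller ample graphs. In the convex combination for either graph, the contracted vertex always has degree at least 2 and has expected degree 2. So exactly one of the three cut edges is missing, each with probability $\frac13$. Glue together subgraphs that miss the same cut edge. Each of the two subgraphs stays connected when its contracted vertex is deleted, so the result is 2-edge connected. This proves $P(G)$, a contradiction.

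\smallskip
Let $D$ be the set of vertices of degree 3. It is non-empty by (a). For $v\in D$ with edges $vx,vy,vz$, let $G_{vx}$ be the graph $G-v$ with a new edge $yz$. Call $vx$ \emph{good} if $G_{vx}$ is ample.

\smallskip
(c) \emph{No vertex of $D$ has two good edges.}

Suppose that $vx$ and $vy$ are good. Choose one of $G_{vx}$ and $G_{vy}$ with probability $\frac12$ each, and take a random subgraph from its convex combination. If the new edge is present, subdivide it with $v$. Otherwise add the ear formed by $vx$ and $vy$. The edge $vz$ has occurrence $\frac23$. Each of $vx$ and $vy$ has occurrence $\frac12(\frac13+1)=\frac23$. So $P(G)$ holds, a contradiction.

\smallskip
Call $vx$ \emph{held} if $|E|=2n-2$ and some tight set contains $y$ and $z$ but not $v$.

\smallskip
(d) \emph{If $vx$ is not held and $x\notin D$, then $vx$ is good. At most one edge at $v$ is held.}

We apply (T2) to $G-v$ if $|E|=2n-1$, and to $G_{vx}$ if $|E|=2n-2$. In both cases $G_{vx}$ has two edge-disjoint spanning trees. Suppose that $G_{vx}$ has a cut with at most two edges. If it separated $y$ from $z$, then placing $v$ on the side of $x$ would give an equally small cut of $G$. So one shore $A$ contains neither $y$ nor $z$. As $G$ is 3-edge connected, $x\in A$ and $|\delta_G(A)|=3$. By (b) we have $A=\{x\}$, so $x\in D$. This proves the first statement.

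If two edges at $v$ were held, the union of the two tight sets would be a tight set that avoids $v$ and contains all its neighbours. Adding $v$ to it would violate the bound $e(W)\le2|W|-2$.

\Case{1}{Some vertex $v\in D$ has at most one edge to $D$.}
By (c) and (d), $v$ has exactly one edge $vz$ to $D$, and one of its other two edges, say $vx$, is held. Thus $|E|=2n-2$, and some tight set $B$ contains $y$ and $z$ but not $v$. Let $K$ be the vertex set of the component of $G[D]$ containing $v$, and let $Q=B\cap K$. The set $B\setminus K$ contains $y$. Hence at least $2|Q|$ edges of $G[B]$ meet $Q$, with equality only if $B\setminus K$ is tight.

Each component $Q'$ of $G[Q]$ spans at least $|Q'|-1$ edges. It also has an edge to $K\setminus Q$, and that edge leaves $B$. So at most $3|Q'|-(|Q'|-1)-1=2|Q'|$ edges of $G[B]$ meet $Q'$. Equality must hold throughout. Thus $B\setminus K$ is tight, and each $Q'$ induces a tree with exactly one edge leaving $B$. For the component containing $z$, this edge is $zv$, so that component is all of $K-v$. We conclude that $G[K]$ is a tree, and that the tight set $B\setminus K$ contains $y$ and all neighbours of $K-v$ outside $K$.

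The same argument applies to a second leaf $v'$ of this tree. It gives a tight set, disjoint from $K$, containing all neighbours of $K-v'$ outside $K$, and in particular $x$ and $y$. The union of the two tight sets is tight and contains all neighbours of $K$ outside $K$. But $K$ meets $2|K|+1$ edges, so adding $K$ to this union violates the bound $e(W)\le2|W|-2$.

\Case{2}{Every vertex of $D$ has at least two edges to $D$.}
Let $K$ be the vertex set of a component of $G[D]$, and let $k=|K|$ and $W=V\setminus K$. If $W=\emptyset$, then $\frac32n\ge2n-2$. So $G=K_4$, and its three Hamilton cycles prove $P(G)$. Otherwise
\[
2|W|-2\ \ge\ e(W)=|E|-3k+e(K)\ \ge\ (2n-2)-3k+k=2|W|-2.
\]
So $W$ is tight and $G[K]$ is a cycle $C$. By (T2), $G[W]$ is the union of two edge-disjoint spanning trees. Let the vertices of $C$ be $v_i$, $i\in\Z_k$, and let $e_i=v_iv_{i+1}$. The third edge $v_ix_i$ at $v_i$ is its \emph{spoke}. We have $x_i\in W\setminus D$. Since $|\delta(K)|=k$, it follows from (b) that $k\ge4$.

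Let $\cS$ consist of the sets $\{i: x_i\in A\}$, where $A$ is a shore of a 2-edge cut of $G[W]$. This family is closed under complementation in $\Z_k$. Each member has at least two elements. Otherwise $|\delta_G(A)|=3$, and by (b) the set $A$ would be a single vertex $x_i$ of degree 3.

Say that $S$ and $S'$ \emph{cross} if $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $\Z_k\setminus(S\cup S')$ are all non-empty. No two members of $\cS$ cross. If they did, the two cuts would split $W$ into four parts joined by at most four edges, whereas two spanning trees need six.

We will construct convex combinations in which every edge of $G[W]$ has occurrence $\frac23$ and every $v_i$ always has degree 2. The \emph{deviation} of such a combination is the vector $d\in\Real^{\Z_k}$ with
\[
d_i=3\Pr(e_i\text{ is absent})-1 .
\]
If $d=0$, then each $e_i$ has occurrence $\frac23$, and by the degree condition so does each spoke. It is therefore enough to put $0$ in the convex hull of the deviations we can obtain. Each construction applies $P(G')$ to a smaller ample graph $G'$. As in (b), a vertex of degree 3 in $G'$ has degree exactly 2 in every subgraph used.

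\smallskip
\emph{The case $k=4$.} Every member of $\cS$ has two elements, and $\{0,1\}$ crosses $\{1,2\}$. So we may assume that $\{0,1\},\{2,3\}\notin\cS$. Then $G'=G[W]+x_0x_1$ is ample. If the new edge is present, replace it by the path $x_0v_0v_3v_2v_1x_1$. Otherwise add the ears $x_0v_0v_1x_1$ and $x_2v_2v_3x_3$. The deviation is $(1,0,-1,0)$. Using $G[W]+x_2x_3$ in the same way gives $(-1,0,1,0)$, and we are done.

\smallskip
Now let $k\ge5$, and let $u_i$ be the $i$th unit vector. We use two constructions.

\smallskip
\emph{Shortening the cycle.} Suppose that $\{i,i+1\}\notin\cS$. Let $G'$ be obtained by deleting $v_i$ and $v_{i+1}$ and adding the edge $v_{i-1}v_{i+2}$. The graph $G'/W$ is a wheel, which is ample. Both shores of every 2-edge cut of $G[W]$ still receive a spoke. Hence $G'$ is ample. If the new edge is present, subdivide it with $v_i$ and $v_{i+1}$. Otherwise add the ear $x_iv_iv_{i+1}x_{i+1}$. The deviation is $-u_i$.

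\smallskip
\emph{Opening the cycle.} Let $M$ be a non-empty matching of $C$, and call the components of $C-M$ \emph{arcs}. In an arc with at least three vertices, the second and the second-last vertex are \emph{dropped}. All other vertices are \emph{kept}. Identify $v_i$ with $i$. Call $M$ \emph{valid} if for each $S\in\cS$ some arc has a kept vertex in $S$ and a kept vertex outside $S$. Let $d^M$ have entry $2$ on the edges of $M$, entry $-1$ on every edge that is first or last in its arc, and entry $0$ elsewhere. We show that $d^M$ is a deviation when $M$ is valid.

Delete $M$ from $G$ and treat each arc $a_1a_2\cdots a_m$ as follows, where $a'$ denotes the end in $W$ of the spoke at $a$.
\begin{itemize}
\item If $m\le4$, delete the arc and add the edge $a_1'a_m'$.
\item If $m\ge5$, delete $a_1,a_2,a_{m-1},a_m$ and add the edges $a_1'a_3$ and $a_{m-2}a_m'$.
\end{itemize}
Call the result $G'$. One spanning tree of $G[W]$ extends to $G'$ through the remaining spokes, and the other through the remaining paths and new edges. A cut of $G'$ that does not split $W$ has a shore consisting of vertices of degree 3 that induce a forest, so it has at least three edges. A cut that splits $W$ has at least two edges in $G[W]$. If it has exactly two there, validity provides a third. So $G'$ is ample.

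Take a random subgraph given by $P(G')$ and restore each arc.
\begin{itemize}
\item If $m\le3$, always use the path $a_1'a_1\cdots a_ma_m'$. It replaces the new edge if that edge is present, and is an ear otherwise.
\item If $m=4$, use this path if the new edge is present. Otherwise add the ears $a_1'a_1a_2a_2'$ and $a_3'a_3a_4a_4'$.
\item If $m\ge5$ and $a_1'a_3$ is present, subdivide it with $a_1$ and $a_2$. If it is absent, add the ear $a_1'a_1a_2a_2'$. Do the same at the other end of the arc.
\end{itemize}
The edges of $M$ are never used. The first and last edges of each arc are always used. Every other edge of $C$ is absent with probability $\frac13$. So the deviation is $d^M$.

\smallskip
Lemma \ref{cyclic} below shows that $0$ is in the convex hull of these deviations. Hence $P(G)$ holds, a contradiction.
\end{proof}

The next lemma uses the terms valid and $d^M$ from the proof above, but does not depend on Lemma \ref{ample}.

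\begin{lemma}\label{cyclic}
Let $k\ge5$. Let $\cS$ be a family of subsets of $\Z_k$ that is closed under complementation, in which every member has at least two elements and no two members cross. Let $\cD$ consist of the vectors $d^M$ for valid matchings $M$ and the vectors $-u_i$ for $\{i,i+1\}\notin\cS$. Then $0$ is in the convex hull of $\cD$.
\end{lemma}

\begin{proof}
Distinct two-element members of $\cS$ are disjoint, since otherwise they would cross. Put
\[
g^j=-u_{j-1}+2u_j-u_{j+1},\qquad h^j=g^j+g^{j+2}+u_{j+1}.
\]
These are the vectors $d^M$ for $M=\{e_j\}$ and $M=\{e_j,e_{j+2}\}$, and $\sum_jg^j=0$. Call $j$ \emph{bad} if $\{j-1,j+2\}\in\cS$. We need three facts.
\begin{itemize}
\item[(i)] If $j$ is not bad, then $g^j\in\cD$.
\item[(ii)] If $j$ is bad, then $-u_i\in\cD$ for $i\in\{j-2,j-1,j+1,j+2\}$.
\item[(iii)] If $j$ is bad, then $h^j\in\cD$ or $h^{j-2}\in\cD$, unless $k=6$ and all three \emph{opposite pairs} $\{i,i+3\}$ are in $\cS$.
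\end{itemize}
Fact (i) holds because $\{e_j\}$ leaves one arc, whose dropped vertices are $j-1$ and $j+2$. Fact (ii) holds because each of these pairs $\{i,i+1\}$ shares exactly one element with $\{j-1,j+2\}$.

For (iii), take $j=0$ and suppose that $\{e_0,e_2\}$ is not valid. Then some $S\in\cS$ with $S\subseteq\{-1,1,2,4\}$ contains both or neither of $1$ and $2$. Since $|S|\ge2$, the set $S$ meets $\{-1,2\}$. It is not contained in $\{-1,2\}$, and neither set contains $0$. As the two sets do not cross, we get
\[
\{-1,1,2\}\subseteq S\subseteq\{-1,1,2,4\}.
\]
Suppose that $\{e_{-2},e_0\}$ is not valid either. By the reflection $i\mapsto1-i$, there is $S'\in\cS$ with
\[
\{-1,0,2\}\subseteq S'\subseteq\{-3,-1,0,2\}.
\]
Now $2\in S\cap S'$, $1\in S\setminus S'$ and $0\in S'\setminus S$. So $S\cup S'=\Z_k$. Covering the element $3$ forces $k=6$, and then the complements of $S$ and $S'$ are $\{0,3\}$ and $\{1,4\}$. This proves (iii).

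\Case{1}{$k=6$.}
Suppose first that at least two opposite pairs are in $\cS$. Then no pair $\{i,i+1\}$ is in $\cS$. So every $-u_i$ is in $\cD$. Both perfect matchings are valid, because a union of their arcs with at least two elements on each side is such a pair or the complement of one. The vectors of the two perfect matchings sum to $\sum_iu_i$, and the claim follows.

Otherwise there is at most one bad index of each parity. For each bad $j$, facts (ii) and (iii) express $g^j+g^{j+2}$ or $g^{j-2}+g^j$ as a sum of two vectors of $\cD$. All remaining $g^j$ are in $\cD$ by (i). So $\sum_jg^j=0$ is a non-empty sum of vectors of $\cD$.

\Case{2}{$k\neq6$.}
Suppose the contrary. Then some $\omega\in\Real^{\Z_k}$ satisfies $\omega\cdot d<0$ for all $d\in\cD$. Rotate the indices so that $\omega_0$ is a largest entry. Then $t=\omega\cdot g^0\ge0$, so $0$ is bad. By (iii) and reflection, we may assume that $h^0\in\cD$. By (ii), $\omega_2>0$, so we may scale $\omega$ to make $\omega_0=1$. Then $\omega_{-1}+\omega_1=2-t$ and $\omega_1\ge1-t$.

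From $\omega\cdot h^0<0$ we get $\omega_3>t+2\omega_2$. The index $3$ is not bad, because $\{2,5\}$ shares exactly one element with $\{-1,2\}$. Hence $2\omega_3<\omega_2+\omega_4\le\omega_2+1$. Together these give $2t+3\omega_2<1$, and so
\[
\omega\cdot g^1=2\omega_1-1-\omega_2\ge1-2t-\omega_2>0 .
\]
Thus $1$ is bad, and $h^1$ or $h^{-1}$ is in $\cD$. However,
\begin{align*}
\omega\cdot h^1&=\omega\cdot g^1+2\omega_3-\omega_4>(1-2t-\omega_2)+2(t+2\omega_2)-1=3\omega_2>0,\\
\omega\cdot h^{-1}&=2(\omega_{-1}+\omega_1)-\omega_{-2}-1-\omega_2\ge2-2t-\omega_2>0 .
\end{align*}
This is a contradiction.
\end{proof}

We now round solutions of \TwoECLP{} to ample graphs. For the first family we need a standard property of maximum entropy spanning trees.

\begin{lemma}\label{bernoulli}
Let $z$ be a point of the spanning tree polytope of a connected graph. There is a random spanning tree $T$ with $\Pr(e\in T)=z_e$ for all $e$ such that, for each edge set $A$, the number $|T\cap A|$ is distributed as a sum of $|A|$ independent $0/1$ variables.
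\end{lemma}

\begin{proof}
Asadpour et al.\ \cite{asadpour} show that for each $\varepsilon>0$ there are weights $\lambda_e>0$ on the support of $z$ with the following property. The random tree with $\Pr(T)$ proportional to $\prod_{e\in T}\lambda_e$ contains each edge $e$ with probability at most $(1+\varepsilon)z_e$.

Let $L$ and $L_A$ be the reduced weighted Laplacians of all edges and of the edges in $A$. By the matrix-tree theorem, the generating function of $|T\cap A|$ is
\[
\frac{\det(L+(s-1)L_A)}{\det L}=\prod_j(1-p_j+p_js),
\]
where the $p_j\in[0,1]$ are the eigenvalues of $L^{-1}L_A$. At most $|A|$ of them are non-zero. Let $\varepsilon\to0$ and pass to a convergent subsequence. The limiting marginals are at most $z$ and have the same sum, so they equal $z$.
\end{proof}

\begin{theorem}\label{kinteger}
Let $k\ge2$, let $x^*$ be a $\frac1k$-integer solution of \TwoECLP, and put
\[
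\rho_k=\Bigl(1-\frac{k}{2(k-1)^2}\Bigr)^{2k-2}.
\]
Then $\bigl(\frac43+\frac23\rho_k\bigr)x^*$ dominates a convex combination.
\end{theorem}

\begin{proof}
Let $G$ be the graph with $kx^*_e$ copies of each edge $e$. It is $2k$-edge connected, so by (T1) it contains edge-disjoint spanning trees $T_1,\dots,T_k$. Call the edges in none of these trees \emph{spare}.

Choose $T$ uniformly from $T_1,\dots,T_k$. Given $T$, apply Lemma \ref{bernoulli} to the average of the other $k-1$ trees, obtaining a random tree $T'$. Form $R$ by adding each spare edge to $T'$ independently with probability $\frac1{k-1}$. Thus $R$ is connected and disjoint from $T$, and it contains each edge of $G-T$ with probability $\frac1{k-1}$.

The \emph{fundamental cut} of $f\in T$ is the cut between the two components of $T-f$. Form $Y$ from $T\cup R$ by adding a second copy of each $f\in T$ whose fundamental cut contains exactly one edge of $R$. A cut with at most two edges of $T\cup R$ has exactly one edge of $T$ and one of $R$. It is therefore such a fundamental cut, and it has three edges in $Y$. So $Y$ is ample.

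Fix $T$ and $f\in T$. The fundamental cut of $f$ contains $m+1$ edges of $G-T$, where $m\ge2k-2$. Let $X$ be the number of them that lie in $R$. Then $X$ is distributed as a sum of $m+1$ independent $0/1$ variables, with mean $\frac{m+1}{k-1}$. Since $X\ge1$ always, one of these variables is always $1$. The other $m$ variables have average mean
\[
\frac1m\Bigl(\frac{m+1}{k-1}-1\Bigr)=\frac1{k-1}\Bigl(1-\frac{k-2}m\Bigr)\ \ge\ \frac{k}{2(k-1)^2}.
\]
By the inequality of arithmetic and geometric means, $\Pr(X=1)\le\rho_k$.

The expected number of copies in $Y$ of an edge of $T_1\cup\dots\cup T_k$ is thus at most
\[
\frac1k(1+\rho_k)+\frac{k-1}k\cdot\frac1{k-1}=\frac{2+\rho_k}{k}.
\]
For a spare edge it is $\frac1{k-1}\le\frac2k$. So the expected incidence vector of $Y$ in $K_n$ is at most $(2+\rho_k)x^*$. Applying Lemma \ref{ample} to $Y$ multiplies it by $\frac23$.
\end{proof}

For $k=2$ we have $\rho_2=0$, which is the theorem of Carr and Ravi. For the second family, the rounding to ample graphs loses nothing.

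\begin{theorem}\label{essential}
Let $n\ge4$, and let $x^*$ be an essentially 3-edge connected solution of \TwoECLP. Then $\frac43x^*$ is a convex combination in which no subgraph uses an edge twice.
\end{theorem}

\begin{proof}
Let $y=2x^*$, and let $E(W)$ be the set of edges of $K_n$ inside $W$. From the degree equations, $y(E(W))=2|W|-\frac12y(\delta(W))$. Hence $y(E)=2n$, and
\begin{equation}\label{laman}
y(E(W))\le2|W|-3\ \text{ if }2\le|W|\le n-2,\qquad y(E(W))=2|W|-2\ \text{ if }|W|=n-1 .
\end{equation}
In particular $y_e\le1$ for all $e$.

In the \emph{rigidity matroid} on $E$, a set is independent if it has at most $2|W|-3$ edges inside each $W$ with $|W|\ge2$. Its rank function is
\[
r(F)=\min\sum_i(2|W_i|-3),
\]
where the minimum is over all collections of sets $W_i$ with $|W_i|\ge2$ and $F\subseteq\bigcup_iE(W_i)$ \cite{lovasz}. Also $r(E)=2n-3$. Let $N$ be its elongation by three, that is, the matroid with rank function $\min\{|F|,r(F)+3\}$. The bases of $N$ are the sets of $2n$ edges that contain a base of the rigidity matroid.

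We claim that $y(F)\le r(F)+3$ for all $F$. This is clear if $r(F)=2n-3$. Otherwise, a minimizing collection contains no set of size $n$. It contains at most one set of size $n-1$, since $2(2n-5)\ge2n-3$. Then (\ref{laman}) gives $y(F)\le r(F)+1$. So $y$ lies in the base polytope $B$ of $N$ \cite[Chapter 40]{schrijver}.

Let $Z$ be the set of points $z\in B$ such that each vertex $v$ either has $z(\delta(v))=4$ or meets at least three edges with $z_e=1$. Then $y\in Z$. We show that every $z\in Z$ is an average of bases of $N$ with minimum degree at least 3. We use induction on the dimension of the smallest face of $B$ containing $z$. The claim is clear if $z$ is integral.

Otherwise, let $F$ be the set of edges with $0<z_e<1$. Let $U$ be the set of vertices that meet at most two edges with $z_e=1$. The sets whose rank constraints are tight at $z$ are closed under union and intersection, so their equations are spanned by those of a maximal chain. Hence there is a partition of $F$ into non-empty sets $F_1,\dots,F_q$, each with $z(F_j)$ an integer, with the following property. A vector $d$ supported on $F$ is parallel to the smallest face containing $z$ whenever
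\[
d(F_j)=0\qquad(j=1,\dots,q).
\]
We add the equations $d(\delta(v))=0$ for $v\in U$.

For each $j$, the sum $\sum_{e\in F_j}(1-z_e)$ is a positive integer. So $q\le|F|-z(F)$. Each $v\in U$ has $z(\delta(v)\cap F)\ge2$. So $|U|\le z(F)$, with equality only if every edge of $F$ has both ends in $U$. Thus there are at most $|F|$ equations. If there are exactly $|F|$, then the sum of the vertex equations is twice the sum of the others, so they are dependent. In either case there is a solution $d\ne0$.

Move from $z$ along $d$ and along $-d$ until the boundary of the face is reached. Both endpoints lie in $Z$, because the degrees in $U$ and the edges with $z_e=1$ are unchanged. Both lie on smaller faces, and $z$ is between them. This completes the induction.

Finally, let $Y$ be a base of $N$ with minimum degree at least 3, and let $L\subset Y$ be a base of the rigidity matroid. A proper cut contains at least $(2n-3)-(2n-6)=3$ edges of $L$, so $Y$ is 3-edge connected. By (T2), $L$ together with one more edge of $Y$ forms two spanning trees. So $y$ is an average of ample subgraphs of $K_n$. Applying Lemma \ref{ample} to each of them gives $\frac23y=\frac43x^*$.
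\end{proof}

We have $\rho_3=(\frac58)^4$ and $\rho_4=(\frac79)^6$. Taking the inner product of each convex combination with a cost vector $c\ge0$ gives the following.

\begin{corollary}
When restricted to cost functions optimized at a solution $x^*$ of \TwoECLP{} of the stated kind, the integrality gap \alphaTwoEC{} is at most
\begin{itemize}
\item[(i)] $\frac43$, if $x^*$ is essentially 3-edge connected;
\item[(ii)] $\frac43+\frac23(\frac58)^4<1.436$, if $x^*$ is a $\frac13$-integer solution;
\item[(iii)] $\frac43+\frac23(\frac79)^6<1.481$, if $x^*$ is a $\frac14$-integer solution.
\end{itemize}
\end{corollary}

For $k\ge5$ we have $\rho_k>\frac14$, so Theorem \ref{kinteger} is weaker than the bound $\frac32$ there. By Lemma \ref{ample}, Conjecture \ref{conj} would follow if $2x^*$ dominated an average of ample multi-subgraphs for every feasible $x^*$. We have not been able to prove this. It would also give the multigraph version, for $k=4$, of the conjecture that every fractionally $k$-edge connected graph is a convex combination of $(k-1)$-edge connected graphs. Fu, Klein and Koh \cite{fkk} recently proved that conjecture for $k=3$.

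\end{document}
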